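# Edge Disjoint Paths at and Beyond Feedback Vertex Set Number One

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Edge Disjoint Paths (EDP) problem asks whether a set $P$ of terminal pairs in an undirected $n$-vertex graph $G$ can be joined by pairwise edge disjoint paths. Ganian, Ordyniak, and Ramanujan (2017) solved it in time $O(|P|n^{5/2})$ when $G-x$ is a forest for some vertex $x$. We improve both the running time and the scope of their theorem. First, we reduce this case to maximum matching with linear overhead. This gives deterministic time $O(n^{3/2})$, and expected time $n^{1+o(1)}$ with a recently announced matching algorithm. Conversely, perfect matching reduces to this case in linear time. Second, we give a randomized $2^k n^{O(1)}$ algorithm for graphs in which every 2-edge-connected component of $G-x$ has a feedback edge set of size $k$. The earlier theorem is the case $k=0$, and the base $2$ is optimal under the Set Cover Conjecture.

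We also consider the augmented graph, in which every terminal pair is joined by an additional edge. Here we extend fixed-parameter tractability from the fracture number to treedepth.

## 1 Introduction

Edge Disjoint Paths (EDP) is one of the basic routing problems on graphs. It is fixed-parameter tractable in the number of terminal pairs [RS]. When that number is unrestricted, it is NP-complete already for treewidth two [NVZ]. Fleszar, Mnich, and Spoerhase [FMS] proved NP-hardness for feedback vertex set number two and left the value one open. Ganian, Ordyniak, and Ramanujan [GOR] settled that case with an $O(|P|n^{5/2})$ algorithm.

Later positive results rely on small edge cuts. EDP has a linear kernel for the feedback edge set number and is in XP for treecut width [GO], and it is fixed-parameter tractable for edge-cut width [BCG+]. These parameters are unbounded on graphs with a feedback vertex set of size one, so none of these results subsumes the theorem of [GOR]. We know of no earlier improvement of that theorem. Our first result lowers its running time to that of maximum matching.

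**Theorem 1.** *On graphs with feedback vertex set number at most one, EDP can be solved in time $O(n)$ plus the time needed to compute maximum matchings in graphs with $O(n)$ vertices and edges altogether. In particular, it can be solved in time $O(n^{3/2})$.*

With the almost-linear matching algorithm of the recent preprint [OAI], the expected running time becomes $n^{1+o(1)}$. Nothing else in this paper depends on that preprint.

We next enlarge the class of graphs. The *apex cycle rank* $\mathbf{acr}(G)$ is the least $k$ for which there is a vertex $x$ such that every 2-edge-connected component of $G-x$ has a feedback edge set of size at most $k$. Thus $\mathbf{acr}(G)=0$ means that $G$ has a feedback vertex set of size at most one. If deleting $k$ edges produces such a graph, then $\mathbf{acr}(G)\le k$. The parameter is more general than this deletion distance: if the cycles of $G-x$ are pairwise vertex disjoint, then $\mathbf{acr}(G)\le 1$, however many cycles there are.

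**Theorem 2.** *Let $k=\mathbf{acr}(G)$. EDP can be solved in time $2^k n^{O(1)}$ by a randomized algorithm that rejects every no-instance and accepts every yes-instance with probability at least $2/3$. It can be solved deterministically in time $n^{O(k+1)}$.*

The idea behind both theorems is to route the unused edges as well. This turns EDP into the task of pairing up *all* members of a set of tokens in $G-x$. Parity then forces exactly one path across each bridge. Inside a 2-edge-connected component, parity leaves at most $2^k$ candidates for the set of used edges, and a single Pfaffian tests all of them.

Our third result shows that there is little room for further improvement.

**Theorem 3.**

1. *Perfect Matching reduces in linear time to EDP on graphs with feedback vertex set number at most one.*
2. *EDP is NP-complete on graphs $G$ with a vertex $x$ such that the cycles of $G-x$ are pairwise edge disjoint triangles.*
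3. *Under the Set Cover Conjecture, there is no $\varepsilon>0$ for which EDP can be solved in time $(2-\varepsilon)^k n^{O(1)}$, even if $k$ is the feedback edge set number of the whole graph $G-x$.*

In particular, vertex disjoint cycles in $G-x$ can be handled in polynomial time, while edge disjoint cycles make the problem NP-complete.

Finally, we turn to the augmented graph. It is shown in [GOR] that EDP is W[1]-hard for the feedback vertex set number of this graph and fixed-parameter tractable for its fracture number, with a triple-exponential dependence on the parameter. Treedepth is at most twice the fracture number, and it is not bounded below by any unbounded function of it.

**Theorem 4.** *EDP is fixed-parameter tractable parameterized by the treedepth of the augmented graph. If the augmented graph has fracture number $k$, then EDP can be solved in time $2^{O(k^6\log k)}n^{O(1)}$.*

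The proof also covers undirected integer multicommodity flow with binary capacities and any number of commodities. For pathwidth in place of treedepth, that problem is NP-hard already for three commodities and constant width [BMO+].

Several of our ingredients have earlier sources. Passing sets of available terminals up a tree and matching the children of each node is due to Garg, Vazirani, and Yannakakis [GVY], and it also underlies [GOR]. Completing an instance to an Eulerian one is a classical device; see [Fra]. Bentz [Ben] extended the results of [GVY] to graphs of fixed cyclomatic number, and the deterministic part of Theorem 2 is in that spirit. The randomized part uses the algebraic approach to exact matching [MVV]. Reading disjoint paths off a lowest-degree term also appears in [BH].

## 2 Preliminaries

### 2.1 Basic Notation

Graphs are simple and undirected unless stated otherwise. A path may consist of a single vertex, which then counts as both of its ends. Every trail contains a path with the same ends, so it always suffices to construct edge disjoint trails. The feedback edge set number of a connected graph $C$ is $\mathbf{fes}(C)=|E(C)|-|V(C)|+1$; for other graphs we sum over the components.

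The *pieces* of a graph are the connected components left after all bridges are deleted. They are its 2-edge-connected components, including single vertices. Hence $\mathbf{acr}(G)=\min_x\max_c \mathbf{fes}(c)$, where $c$ ranges over the pieces of $G-x$. An optimal $x$ can be found by trying all vertices.

### 2.2 The Edge Disjoint Paths Problem

> **Edge Disjoint Paths (EDP)**
> *Input:* A graph $G$ and a set $P$ of two-element subsets of $V(G)$.
> *Question:* Are there pairwise edge disjoint paths in $G$, one joining each pair of $P$?

A vertex may belong to several pairs. We write $n=|V(G)|$ and assume $|P|\le |E(G)|$, since otherwise the answer is no. The *augmented graph* is $G^P=(V(G),E(G)\cup P)$.

### 2.3 Parameterized Complexity

A problem is *fixed-parameter tractable* for a parameter $k$ if it can be solved in time $f(k)n^{O(1)}$ for some computable $f$. We use the *Set Cover Conjecture* [CDL+] in the following form. For every $\varepsilon>0$ there is an $s$ such that no bounded-error randomized algorithm solves Set Cover, with $k$ elements and sets of size at most $s$, in time $(2-\varepsilon)^k$ times a polynomial in the input size.

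### 2.4 Matchings and Pfaffians

Let $\operatorname{def}(L)$ be the number of vertices missed by a maximum matching of a graph $L$. Let $D(L)$ be the set of vertices missed by at least one maximum matching. Then $\operatorname{def}(L-v)$ equals $\operatorname{def}(L)-1$ if $v\in D(L)$, and $\operatorname{def}(L)+1$ otherwise.

**Fact 1** ([Edm, GT, MV]). *A maximum matching of a graph $L$ with $N$ vertices and edges altogether can be computed in time $O(N^{3/2})$. Given a matching, one can decide in time $O(N)$ whether it is maximum and, if it is, compute $D(L)$. A minimum-weight perfect matching can be computed in polynomial time.*

Let $A$ be a symmetric matrix of even order with zero diagonal, over a commutative ring of characteristic two. Its *Pfaffian* is $\operatorname{Pf}A=\sum_M\prod_{ij\in M}A_{ij}$, where $M$ ranges over the partitions of the index set into pairs.

**Fact 2** ([MSV]). *$\operatorname{Pf}A$ can be computed with polynomially many ring additions and multiplications.*

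**Fact 3** ([BHKK]). *Let $F$ be a set of size $k$ and let $g,h$ map the subsets of $F$ to a ring. All values $\sum_{R\subseteq S}g(R)h(S\setminus R)$, for $S\subseteq F$, can be computed with $O(2^k(k+1)^2)$ ring operations.*

### 2.5 Treedepth and Integer Linear Programming

An *elimination forest* of a graph is a rooted forest on the same vertices in which every edge of the graph joins an ancestor to a descendant. Its depth is the largest number of vertices on a root-to-leaf path. The least possible depth is the *treedepth*, and an optimal forest can be computed in fixed-parameter time [RRSS].

A graph has *fracture number* at most $k$ if deleting at most $k$ vertices leaves components with at most $k$ vertices each. Such a deletion set can be found in time $2^{O(k\log k)}n^{O(1)}$ [GOR].

The *dual graph* of a matrix has the rows as vertices. Two rows are adjacent if some column is nonzero in both.

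**Fact 4.** *Consider the feasibility of $Ay=b$, $0\le y\le u$, with $y$ integral, $A$ having entries in $\{-1,0,1\}$, and $b,u$ given in binary.*

1. *The problem is fixed-parameter tractable in the treedepth of the dual graph of $A$* [KLO].
2. *Suppose that, apart from $r$ rows, $A$ is block diagonal with at most $s$ rows per block, where $r,s\ge2$. Then the problem can be solved in time $(rs)^{O(r^2s+rs^2)}$ times a polynomial in the input size* [EHK].

## 3 From Terminal Pairs to Tokens

In this section we fix an instance $(G,P)$ and an arbitrary vertex $x$, and we let $H=G-x$. We first remove $x$ from the problem and then split the problem along the bridges of $H$.

**Definition 1.** At each vertex $v\in V(H)$ we place the following *tokens*:

- a *terminal token* $(p,v)$ for each $p\in P$ with $v\in p$;
- a *port* if $vx\in E(G)$;
- a *slack token* if $\deg_G(v)+|\{p\in P: v\in p\}|$ is odd.

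Two distinct tokens are *compatible* if at least one is a port, if both are slack tokens, or if they are the terminal tokens of the same pair. A *pairing* of a set $Z$ of tokens is a partition of $Z$ into compatible pairs, together with pairwise edge disjoint paths in $H$, one joining the locations of each pair.

By construction,

$$\deg_H(v)+(\text{number of tokens at }v)\ \text{ is even for every } v\in V(H).\tag{1}$$

**Lemma 1.** *$(G,P)$ is a yes-instance if and only if the set of all tokens has a pairing.*

*Proof.* Take a solution, and let $U$ be the graph formed by the edges it does not use. A vertex $v\ne x$ has odd degree in $U$ exactly if it carries a slack token. Decompose $U$ into cycles and paths so that each vertex of odd degree is an end of exactly one path and no other vertex is an end. Together with the solution, this partitions $E(G)$ into paths and cycles.

Discard the cycles that avoid $x$, and delete $x$ from the remaining members. We obtain edge disjoint paths in $H$. To an end that was already an end before the deletion, assign the corresponding terminal or slack token. To an end created by deleting an edge $vx$, assign the port at $v$. Every token is assigned exactly once. A path that avoided $x$ joins two slack tokens or the two tokens of a terminal pair. Every other path has a port at one of its ends. So we have a pairing.

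Conversely, take a pairing and let $p\in P$. Either $p$ has two tokens that are paired with each other, or each of its one or two tokens is paired with a port. In the first case we use the path between the tokens. In the second case we extend the paths to $x$ along the edges of their ports, which gives a trail joining the vertices of $p$. Each port is used at most once, so these trails are edge disjoint. ∎

We now define a rooted forest $\mathcal T$. Start with the forest whose nodes are the pieces of $H$ and whose edges are the bridges, and root each tree arbitrarily. Then add every token as a leaf child of the piece in which it is located. We use the following notation.

- $Z_c$ is the set of tokens in the subtree of a node $c$.
- For a piece $c$, $H_c$ is the subgraph of $H$ induced by the pieces in the subtree of $c$.
- For a non-root piece $c$, $r_c$ is the end in $c$ of the bridge to its parent.
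- For a child $b$ of a piece $c$, $q(b)\in V(c)$ is the location of $b$ if $b$ is a token, and the end in $c$ of the bridge to $b$ otherwise.

Summing (1) over $V(H_c)$ shows that $|Z_c|$ is even if $c$ is a root and odd otherwise.

**Definition 2.** For a token $c$, let $X_c=\{c\}$. For a non-root piece $c$, let $X_c$ consist of those $a\in Z_c$ for which $H_c$ contains a pairing of $Z_c\setminus\{a\}$ and a further path from $a$ to $r_c$ that is edge disjoint from this pairing.

For a piece $c$, let $K_c$ be the graph on the children of $c$ in which $b$ and $b'$ are adjacent if some token of $X_b$ is compatible with some token of $X_{b'}$.

The work to be done at a single piece is an instance of the following problem.

> **Routed Matching**
> *Input:* A connected graph $C$, a graph $K$, and a map $q:V(K)\to V(C)$.
> *Question:* Does $K$ have a *routing* in $C$, that is, a perfect matching $M$ together with pairwise edge disjoint paths in $C$, one from $q(i)$ to $q(j)$ for each $ij\in M$?

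Let $b$ be a child of a non-root piece $c$. Form $K_c^b$ from $K_c$ by adding a vertex that is mapped to $r_c$ and is adjacent only to $b$. We call $b$ *free* if $K_c^b$ has a routing in $c$.

**Lemma 2.** *If $c$ is a root, then $Z_c$ has a pairing if and only if $K_c$ has a routing in $c$. If $c$ is a non-root piece, then $X_c$ is the union of the sets $X_b$ over its free children $b$.*

*Proof.* Consider the paths of a pairing of $Z_c$ in the first case, or the paths witnessing some $a\in X_c$ in the second. For each child $b$ we define a token $a_b\in X_b$. If $b$ is a token, let $a_b=b$. If $b$ is a piece, then $H_b$ contains $|Z_b|$ path ends, which is an odd number. So some path has exactly one end in $H_b$; let $a_b$ be the token at that end. This path uses the bridge between $b$ and $c$. Every other path therefore lies inside $H_b$ or avoids it, and hence $a_b\in X_b$.

It follows that the path starting at $a_b$ ends either at $a_{b'}$ for another child $b'$, or at $r_c$ with $a_b=a$. The parts of these paths inside $c$ form a routing of $K_c$ in the first case. In the second case they form a routing of $K_c^b$ for the child $b$ with $a=a_b\in X_b$.

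For the converse, take a routing of $K_c$, or a routing of $K_c^b$ and any $a\in X_b$. In the latter case put $a_b=a$. For every matching edge $b'b''$ of $K_c$, choose compatible tokens $a_{b'}\in X_{b'}$ and $a_{b''}\in X_{b''}$. In each child piece, take paths witnessing the chosen token. Joining these to the paths of the routing through the bridges gives a pairing of $Z_c$, respectively a witness for $a\in X_c$. ∎

The roots correspond to the components of $H$. By Lemmas 1 and 2, we can therefore solve EDP by computing the sets $X_c$ from the leaves upwards and testing every root. If some $X_b$ is empty, we may reject at once. Indeed, $b$ is then isolated in the graph $K_c$ of its parent, so either $X_c$ is empty too or $c$ is a root that fails the test.

## 4 Matching Time for Feedback Vertex Set Number One

In this section $H$ is a forest. Every piece is then a single vertex, and a routing is just a perfect matching. In particular, a child $b$ of $c$ is free exactly if $K_c-b$ has a perfect matching.

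To reach linear overhead we must handle all children with one matching computation, and we must avoid building $K_c$, which can be dense. Call $b$ a *port child* if $X_b$ contains a port. Let $u$ be the number of port children of $c$, and let $L$ be $K_c$ without them.

**Lemma 3.** *Suppose that $X_b\neq\emptyset$ for every child $b$ of $c$. If $c$ is a root, then $K_c$ has a perfect matching if and only if $\operatorname{def}(L)\le u$. Otherwise, a port child is free if and only if $\operatorname{def}(L)\le u-1$, and a child $b\in V(L)$ is free if and only if $\operatorname{def}(L-b)\le u$.*

*Proof.* Every $|Z_b|$ is odd, so $c$ has an even number of children if it is a root and an odd number otherwise. A port child is adjacent to all other children.

Now consider any graph of even order with $j$ specified vertices that are adjacent to all other vertices. It has a perfect matching exactly if the rest of the graph has a matching that misses at most $j$ vertices. Necessity is clear. For sufficiency, match the missed vertices to specified ones, and match the remaining specified vertices to each other. Applying this to $K_c$ or $K_c-b$ proves the lemma. ∎

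The edges of $L$ are of two kinds. The children whose sets contain a slack token form a clique $A$. Every other edge belongs to the set $E_0$ of edges $bb'$ for which $X_b$ and $X_{b'}$ contain the two tokens of a terminal pair. We replace the clique by a sparse gadget.

**Lemma 4.** *From $V(L)$, $E_0$, and $A$ one can construct in linear time a graph $L'$ with $V(L)\subseteq V(L')$ such that $\operatorname{def}(L')=\operatorname{def}(L)$ and $D(L')\cap V(L)=D(L)$.*

*Proof.* Let $A=\{a_1,\dots,a_m\}$. Add vertices $w_1,\dots,w_{2m}$ to the graph $(V(L),E_0)$. Join $w_i$ and $w_j$ whenever $1\le|i-j|\le2$, and join each $a_i$ to $w_{2i}$. It suffices to prove $\operatorname{def}(L'-B)=\operatorname{def}(L-B)$ for all $B\subseteq V(L)$, since the cases $|B|\le1$ give the lemma.

Take a matching of $L-B$. Its edges outside $E_0$ cover a set $A'\subseteq A$ of even size. Match each $a_i\in A'$ to $w_{2i}$ instead. An even number of new vertices remain, and successive remaining indices differ by at most two. So these vertices can be matched in order, and the number of missed vertices is unchanged.

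Conversely, take a matching of $L'-B$, and let $A'$ be the set of vertices of $A$ that are matched to new vertices. Delete the new vertices and pair up $A'$ inside the clique. This misses an additional vertex only if $|A'|$ is odd. In that case the original matching missed one of the new vertices. ∎

**Theorem 1 (restated).** *For feedback vertex set number at most one, EDP reduces in time $O(n)$ to maximum matching computations on graphs of total size $O(n)$.*

*Proof.* A vertex $x$ such that $G-x$ is a forest can be found in linear time [Bod]. We have $|P|\le|E(G)|\le 2n$, so $\mathcal T$ has $O(n)$ nodes. If the two tokens of a terminal pair lie in the same tree of $\mathcal T$, we store the pair at their lowest common ancestor. This takes linear time in total [HT]. A pair can contribute an edge to $E_0$ only at the node where it is stored.

We represent the sets $X_c$ implicitly by a union-find structure on the nodes of $\mathcal T$. After processing $c$, we merge the class of each free child into the class of $c$. By Lemma 2, just before $c$ is processed, the set $X_b$ of a child $b$ consists of the tokens whose class has $b$ as its topmost node. All merges follow edges of a forest that is known in advance, so $O(n)$ operations take time $O(n)$ [GT]. For each node we also record whether its set is nonempty, whether it contains a port, and whether it contains a slack token.

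At a piece $c$, these flags give $u$, $V(L)$, and $A$. Two find operations for each pair stored at $c$ give $E_0$. We build $L'$, compute one maximum matching, and obtain $\operatorname{def}(L)$ and $D(L)$ from Fact 1 and Lemma 4. Lemma 3 then identifies all free children, or decides the test if $c$ is a root. We reject if a root fails or a set becomes empty.

The size of $L'$ and the remaining work at $c$ are linear in the number of children of $c$ plus the number of pairs stored at $c$. These quantities sum to $O(n)$. Fact 1 now gives total time $O(n^{3/2})$. ∎

The algorithm of [OAI] runs in time $N^{1+o(1)}$ on a graph of size $N$ and returns a maximum matching with probability at least $2/3$. We can check its output in linear time by Fact 1 and repeat it until it succeeds. This solves EDP without error in expected time $n^{1+o(1)}$.

## 5 An fpt-Algorithm for the Apex Cycle Rank

For Theorem 2 it remains to solve Routed Matching on pieces with few cycles. Let $(C,K,q)$ be an instance with $\mathbf{fes}(C)=k$, and let $N=|V(C)|+|V(K)|$. We may assume that $|V(K)|$ is even and positive.

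Fix a spanning tree of $C$, and let $F$ be the set of the $k$ edges outside it. Let $O$ be the set of vertices $v$ for which $|q^{-1}(v)|$ is odd; note that $|O|$ is even. In a tree, every vertex set of even size is the set of odd-degree vertices of exactly one edge set. Hence for every $S\subseteq F$ there is a unique set $J_S\subseteq E(C)$ with $J_S\cap F=S$ whose set of odd-degree vertices is $O$. It can be computed in polynomial time.

For $R\subseteq F$, let $\ell(v,w,R)$ be the minimum length of a walk from $v$ to $w$ that traverses each edge of $R$ exactly once and no other edge of $F$. Tree edges may be repeated, so such a walk exists. All these numbers can be computed in time $2^kN^{O(1)}$ by breadth-first search on states consisting of a vertex and the subset of $F$ traversed so far.

**Definition 3.** A *plan* consists of a perfect matching $M$ of $K$ and pairwise disjoint sets $R_e\subseteq F$ for $e\in M$. Its *support* is $S=\bigcup_{e\in M}R_e$, and its *cost* is $\sum_{ij\in M}\ell(q(i),q(j),R_{ij})$. A plan is *tight* if its cost equals $|J_S|$.

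A plan places no explicit restriction on the tree edges. The next lemma shows that the cost alone enforces disjointness there.

**Lemma 5.** *Every plan with support $S$ has cost at least $|J_S|$. Moreover, $K$ has a routing in $C$ if and only if there is a tight plan.*

*Proof.* Given a plan, choose walks that attain the lengths in its cost. Let $J$ be the set of edges that these walks traverse an odd number of times in total. Since $M$ is perfect, the odd-degree vertices of $J$ are exactly those of $O$. Since the sets $R_e$ are disjoint, $J\cap F=S$. Hence $J=J_S$, and the cost is at least $|J_S|$. If equality holds, then no edge is traversed more than once in total. The walks are then edge disjoint trails, and we obtain a routing.

Conversely, given a routing, let $R_e$ be the set of edges of $F$ on the path for $e$. This defines a plan, with some support $S$. The union of the paths meets $F$ in $S$ and has $O$ as its set of odd-degree vertices, so it equals $J_S$. The cost of the plan is at most the total length $|J_S|$ of the paths. By the first part, the plan is tight. ∎

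**Lemma 6.** *Routed Matching can be solved in time $2^kN^{O(1)}$ by a randomized algorithm that rejects all no-instances and accepts each yes-instance with probability at least $1/2$. It can be solved deterministically in time $N^{2k+O(1)}$.*

*Proof.* Let $\mathbb F$ be the smallest field of characteristic two with at least $|V(K)|$ elements. We compute in the ring

$$\mathbb A=\mathbb F[\xi,\ z_f\ (f\in F)]\,\big/\,\big(\xi^{|E(C)|+1},\ z_f^2\ (f\in F)\big),$$

and write $z_R=\prod_{f\in R}z_f$. Then $z_Rz_{R'}=z_{R\cup R'}$ if $R$ and $R'$ are disjoint, and $z_Rz_{R'}=0$ otherwise. So multiplication in $\mathbb A$ is a subset convolution over $\mathbb F[\xi]/(\xi^{|E(C)|+1})$. By Fact 3, each operation in $\mathbb A$ takes time $2^kN^{O(1)}$.

For every $e\in E(K)$ and $R\subseteq F$, choose $y_{e,R}\in\mathbb F$ independently and uniformly. Define a symmetric matrix indexed by $V(K)$ by

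$$A_{ij}=\sum_{R\subseteq F}y_{ij,R}\;z_R\;\xi^{\ell(q(i),q(j),R)}\qquad\text{for } ij\in E(K),$$

with all other entries zero. Compute $\operatorname{Pf}A$ by Fact 2. Accept if, for some $S\subseteq F$, the coefficient of $z_S\,\xi^{|J_S|}$ is nonzero. This takes time $2^kN^{O(1)}$.

Expanding the Pfaffian shows that this coefficient is

$$\sum_{\substack{(M,(R_e))\ \text{tight plan}\\ \text{with support }S}}\ \prod_{e\in M}y_{e,R_e}.$$

If there is no routing, all these sums are empty by Lemma 5. If there is one, some sum is nonempty. Distinct plans contribute distinct monomials in the $y_{e,R}$, so that sum is a nonzero polynomial of degree $|V(K)|/2$. By the Schwartz–Zippel lemma, its value is nonzero with probability at least $1/2$.

For the deterministic algorithm, guess for each $f\in F$ the edge $e\in M$ with $f\in R_e$, or that there is none. There are at most $(|E(K)|+1)^k\le N^{2k}$ guesses. Discard a guess unless the distinct guessed edges form a matching $M_0$. A remaining guess determines $S$ and all nonempty sets $R_e$. Its cheapest extension to a plan is given by a minimum-weight perfect matching of $K-V(M_0)$ with weights $\ell(q(i),q(j),\emptyset)$. By Lemma 5, the guess extends to a tight plan exactly if this cheapest extension exists and has cost $|J_S|$. ∎

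**Theorem 2 (restated).** *For $k=\mathbf{acr}(G)$, EDP can be solved in randomized time $2^kn^{O(1)}$ with one-sided error, and in deterministic time $n^{O(k+1)}$.*

*Proof.* Choose $x$ so that every piece of $G-x$ has feedback edge set number at most $k$. Compute the sets $X_c$ from the leaves upwards by Lemma 2, and accept if $K_c$ has a routing at every root $c$. This needs one call to Routed Matching for each child of a non-root piece and one for each root. Thus there are polynomially many calls, each of polynomial size. Lemmas 1 and 6 give the deterministic bound.

In the randomized version, repeat each call $O(\log n)$ times. Then with probability at least $2/3$ no call errs. No call ever accepts wrongly. By induction, each computed set is therefore a subset of the true set $X_c$, and each computed graph is a spanning subgraph of the true graph $K_c$. Hence a no-instance is never accepted. ∎

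## 6 Lower Bounds for Parameters of the Input Graph

We first show that every instance of Routed Matching can be expressed in EDP with the help of one apex vertex. The construction saturates vertex degrees, as does the hardness proof in [FMS].

**Lemma 7.** *Let $(C,K,q)$ be an instance of Routed Matching in which $K$ has no isolated vertex. In linear time one can construct an equivalent EDP instance $(G,P)$ and a vertex $x$ such that $G-x$ consists of $C$ with pendant trees attached.*

*Proof.* Start with $C$, the vertices of $K$, and a new vertex $x$. Join each $i\in V(K)$ to $q(i)$ by an edge, and to $x$ by $\deg_K(i)-1$ paths of length two with new middle vertices. Let $P=E(K)$.

Given a routing, send the matched pairs through $C$ and all other pairs through $x$. This solves $(G,P)$.

Conversely, consider a solution. Each $i\in V(K)$ lies in exactly $\deg_G(i)$ terminal pairs, so every edge at $i$ is used by a path that ends at $i$. Hence no path has an inner vertex in $V(K)$. The interior of each path therefore lies either in $C$ or in the star formed by $x$ and the middle vertices. Each $i$ has exactly one edge to $C$. So the pairs sent through $C$ form a perfect matching of $K$, and their paths give a routing. ∎

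If $K$ has an isolated vertex, then it has no routing, and we use a fixed no-instance instead. The next construction adapts the use of capacity two in the hardness proof for trees in [GVY].

**Lemma 8.** *Let $\mathcal F$ be a family of nonempty sets of size at most $s$ over a $k$-element universe $U$, and let $t_1,\dots,t_s\in\{0,\dots,k\}$. In polynomial time one can construct an instance $(C,K,q)$, where $C$ consists of $k$ triangles sharing one vertex, with the following property. It has a routing if and only if $\mathcal F$ has a subfamily of pairwise disjoint sets with exactly $t_r$ sets of size $r$ for each $r$.*

*Proof.* The graph $C$ has a hub $h$ and a triangle $h\,v_u\,v'_u$ for each $u\in U$.

For each $r$, the graph $K$ has $t_r$ *left selectors* and $t_r$ *right selectors* of type $r$, all mapped to $h$. For each set $Y=\{u_1,\dots,u_r\}\in\mathcal F$, it has a separate path $a_1b_1a_2b_2\dots a_rb_r$ with $q(a_j)=q(b_j)=v_{u_j}$. We join $a_1$ to all left selectors of type $r$, and $b_r$ to all right selectors of type $r$.

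The path of $Y$ has even order, and only its ends have other neighbors. So a perfect matching treats it in one of two ways. Either it uses all edges $a_jb_j$, or it uses all edges $b_ja_{j+1}$ and matches both ends to selectors. In the second case we call $Y$ *chosen*. Exactly $t_r$ sets of size $r$ are chosen, and every such choice arises from a perfect matching.

If $Y$ is chosen, then both $a_j$ and $b_j$ are matched to vertices that are not mapped to $v_{u_j}$. Their paths use both edges at $v_{u_j}$. Hence in a routing the chosen sets are pairwise disjoint.

Conversely, suppose the chosen sets are pairwise disjoint. For each chosen set, lead $a_j$ and $b_j$ to $h$ along the two different routes in the triangle of $u_j$. Join matched vertices at $h$, and use one-vertex paths for the sets that are not chosen. This is a routing. ∎

**Proof of Theorem 3.** For (1), apply Lemma 7 with $C$ a single vertex. A routing is then a perfect matching of $K$, and $G-x$ is a tree.

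For (2), membership in NP is clear. We reduce from Exact Cover by 3-Sets, which is NP-complete [GJ]. Apply Lemma 8 with $t_1=t_2=0$ and $t_3=k/3$, and then apply Lemma 7. The cycles of $G-x$ are exactly the triangles of $C$.

For (3), take a Set Cover instance with $k$ elements, sets of size at most $s$, and budget $t$, where $s$ is a constant. Add all nonempty subsets of the given sets to the family. There is now a cover by at most $t$ sets exactly if there is a partition of the universe into at most $t$ sets of the family.

Enumerate the at most $(k+1)^s$ tuples $(t_1,\dots,t_s)$ with $\sum_r rt_r=k$ and $\sum_r t_r\le t$. For each tuple, Lemmas 8 and 7 give an EDP instance of polynomial size with $\mathbf{fes}(G-x)\le k$. The Set Cover instance has a solution exactly if one of these instances does. An algorithm for EDP with running time $(2-\varepsilon)^kn^{O(1)}$, repeated to reduce its error, would therefore solve Set Cover in time $(2-\varepsilon)^k$ times a polynomial, with the same $\varepsilon$ for every $s$. This contradicts the conjecture. ∎

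## 7 An fpt-Algorithm for the Treedepth of the Augmented Graph

The usual flow formulation of EDP has separate variables for every terminal pair, and its dual graph need not have small treedepth. We use variables for triangles instead. This is an integral version of the triples formulation of multicommodity flow [DOKM], restricted to the triangles permitted by an elimination forest.

Fix an elimination forest of $G^P$ of depth $k$, and let $\Gamma$ be the set of all pairs consisting of a vertex and one of its proper ancestors. Then $E(G)\cup P\subseteq\Gamma$. Let $\kappa,\delta\in\mathbb N^\Gamma$. We call $(\kappa,\delta)$ *feasible* if the multigraph with $\kappa(vw)$ copies of each pair $vw$ contains edge disjoint paths, $\delta(vw)$ of them between $v$ and $w$ for each pair $vw$. EDP is the case where $\kappa$ and $\delta$ are the indicator vectors of $E(G)$ and $P$.

Write $e_{vw}$ for the unit vectors. For distinct vertices $u,v,w$ on a common root-to-leaf path, in any order, define the *triangle vector*

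$$\tau(u,v,w)=e_{uv}+e_{vw}-e_{uw}.$$

**Lemma 9.** *$(\kappa,\delta)$ is feasible if and only if $\kappa-\delta$ is coordinatewise at least a sum of triangle vectors, with repetitions allowed. In that case at most $\|\kappa\|_1$ summands are needed.*

*Proof.* Let $Q$ be a path with edges in $\Gamma$ whose ends $u,w$ satisfy $uw\in\Gamma$, and let $\chi(Q)$ be its indicator vector. We claim that $\chi(Q)-e_{uw}$ is a sum of $|E(Q)|-1$ triangle vectors. This is clear if $Q$ has one edge.

Otherwise, let $v$ be a deepest vertex of the cycle $Q+uw$. Both of its neighbors on this cycle are ancestors of $v$, so the three vertices lie on a common root-to-leaf path. If $v$ is an inner vertex of $Q$, with neighbors $v'$ and $v''$, let $Q'$ be the path that bypasses $v$ along $v'v''$. Then

$$\chi(Q)-e_{uw}=\tau(v',v,v'')+\big(\chi(Q')-e_{uw}\big).$$

If $v$ is an end, say $v=u$ with successor $u'$, then

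$$\chi(Q)-e_{uw}=\tau(u,u',w)+\big(\chi(Q-u)-e_{u'w}\big).$$

The claim follows by induction. Summing it over the paths of a solution proves the forward direction and the bound on the number of summands.

For the converse we use induction on the number of summands, for all $\kappa$ and $\delta$ simultaneously. If there are none, then $\kappa\ge\delta$, and every demand can use a direct edge. Otherwise let $\tau(u,v,w)$ be a summand. By induction, $(\kappa+e_{uw},\ \delta+e_{uv}+e_{vw})$ is feasible. Concatenating a $u$–$v$ path and a $v$–$w$ path of its solution shows that $(\kappa+e_{uw},\ \delta+e_{uw})$ is feasible.

In a solution of the latter instance, let $Q$ be the path of the additional demand $uw$. If another path uses the additional edge $uw$, reroute it along $Q$. Then discard the additional demand and the additional edge. This shows that $(\kappa,\delta)$ is feasible. ∎

**Theorem 4 (restated).** *EDP is fixed-parameter tractable in the treedepth of $G^P$, and solvable in time $2^{O(k^6\log k)}n^{O(1)}$ if $G^P$ has fracture number $k$.*

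*Proof.* By Lemma 9, feasibility is equivalent to the solvability of

$$\sum_\tau y_\tau\,\tau+\sigma=\kappa-\delta$$

in nonnegative integers $y_\tau$ and a nonnegative integer vector $\sigma$. All variables may be bounded by $2\|\kappa\|_1$. The matrix has polynomial size, its entries lie in $\{-1,0,1\}$, and its rows are indexed by $\Gamma$.

In the elimination forest, replace each vertex $v$ by a chain consisting of the rows whose deeper vertex is $v$. For a root this chain is empty. The rows in the support of any column lie on a common root-to-leaf path of the resulting forest. So this is an elimination forest of the dual graph, of depth at most $\binom k2$. Fact 4(1) proves the first statement.

Now let $X$ be a deletion set witnessing fracture number $k$. Use the elimination forest that starts with a chain on $X$ and has one chain below it for each component of $G^P-X$. There are $O(k^2)$ rows for pairs inside $X$. Apart from these rows, the matrix is block diagonal, with one block of $O(k^2)$ rows for each component. Columns supported on pairs inside $X$ can be added to any block. Fact 4(2) gives the stated time. ∎

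The proof does not use that $\kappa$ and $\delta$ are indicator vectors. It therefore applies unchanged to capacities and demands given in binary, with the polynomial factor measured in the input size.

## 8 Conclusion

On graphs with feedback vertex set number one, EDP reduces to maximum matching with linear overhead and is at least as hard as perfect matching. This case is the lowest level of a hierarchy whose $k$-th level can be solved in randomized time $2^kn^{O(1)}$, with a base that is optimal under the Set Cover Conjecture. For the augmented graph, tractability extends from the fracture number to treedepth.

Our fixed-parameter algorithm for the apex cycle rank is randomized, and our deterministic algorithm is polynomial only for each fixed $k$. We leave open whether Lemma 6 has a deterministic fixed-parameter version.
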